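# Unbounded Transverse Conductivity in Layered Quantum Hall Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study square-lattice quantum Hall layers with a fixed rational flux $p/q$ per plaquette, coupled by interplane tunneling in a Heisenberg-Weyl gauge field. At flux $1/4$ an isolated layer carries at most one conductance quantum, and Zamora, Szirmai and Lewenstein found numerically that coupling can raise this to $3/2$ per layer. We prove that there is no upper limit when both in-plane links carry a layer-dependent phase. At flux $1/4$ this holds for every interplane tunneling between one half and twice the in-plane hopping, and the additional phase can be arbitrarily small. For the isotropic cubic lattice we settle all rational fluxes: the conductivity per layer vanishes identically for $q\le2$ and is unbounded for $q\ge3$.

## I. Introduction

Laser-assisted tunneling gives neutral atoms in optical lattices access to magnetic fluxes of the order of one quantum per plaquette [1], and Chern numbers have been measured in this way at flux $1/4$ [2]. In a single layer the possible values are strongly restricted. At flux $p/q$ the transverse conductivity (TC) of the square lattice is an integer of modulus at most $q/2$, in units of the conductance quantum [3,4]. Avron, Kenneth and Yehoshua conjectured the bound $q$ for generic two-dimensional Hofstadter models [5].

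In three dimensions the TC per layer remains quantized whenever there is a gap [6], but motion along the field tends to close the gaps. Koshino *et al.* found series of gaps in quasi-one-dimensional crystals [7]. Koshino and Aoki found them numerically in the isotropic lattice, and explained them by hopping between semiclassical orbits [8]. In these works the flux through the layers varies along with the other components. Later studies treated a tunable cubic optical lattice [9] and bilayers with unequal fluxes [10].

Zamora, Szirmai and Lewenstein [11] kept the flux through the layers at $1/4$ and interpreted the layer index as the coordinate of a Heisenberg-Weyl gauge group. For $2r$ layers they found numerically that the phases with TC $\pm2r$ disappear when the interplane tunneling reaches about $0.8$ times the in-plane hopping. They also found that a layer-dependent phase on one link creates new islands with TC $\pm3r$. This raises the question of how large the TC per layer can become when the layers themselves are not changed.

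Here we show that it can be arbitrarily large. The only ingredient added to the model of Ref. [11] is a weak layer-dependent phase on the other link. We know of no earlier result, numerical or rigorous, that gives an unbounded TC per layer for isotropic layers at a fixed rational flux.

The proof draws on several known ideas. Level fans near rational fluxes come from the semiclassical theory of Harper's equation [12]. Complexifying the phase of a transfer matrix goes back to Herman and Avila [13]. We also use Agmon's weighted estimates [14] and Thouless's picture of sliding potentials [15]. The new step is to bound a pinning energy from below, and the tunneling that would close the gaps from above, with exponents that can be compared explicitly.

Section II gives the model and the results. The pinning energy is estimated in Sec. III, the gaps are opened in Sec. IV, and their TC is computed in Sec. V. Section VI determines the range of interplane tunneling covered. Sections VII and VIII discuss experiments and open questions.

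## II. Lattice Hamiltonian in a Heisenberg-Weyl field

We label the sites by $(x,y,z)\in\mathbb Z^3$, with $z$ the layer index, and set the in-plane hopping to one. The hopping operators are

$$
\begin{aligned}
(U\psi)(x,y,z)&=e^{2\pi i\delta z}\,\psi(x+1,y,z),\\
(V\psi)(x,y,z)&=e^{2\pi i(\beta x+\gamma z)}\,\psi(x,y+1,z),\\
(Z\psi)(x,y,z)&=\psi(x,y,z+1),
\end{aligned}
$$

and the Hamiltonian is

$$
H=-(U+V+\epsilon Z+\text{H.c.})+\lambda(-1)^z,\qquad \epsilon>0. \tag{1}
$$

The sign of the hoppings is a choice of gauge. For $\delta=0$ this is the Hamiltonian of Ref. [11], with $\beta'=\beta$ and $\gamma'=2\gamma$, and with the interplane term joining equal in-plane labels as written there. The parameter $\delta$ multiplies the $x$ link by a Heisenberg-Weyl element, just as $\gamma$ does for the $y$ link.

Let $P$ be the projection onto the states below a gap. The TC per layer is [6,16]

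$$
\sigma=2\pi i\,\mathcal T\big(P[\partial_xP,\partial_yP]\big). \tag{2}
$$

Here $\mathcal T$ is the trace per site, and $\partial_x,\partial_y$ differentiate with respect to a constant phase added to $U$ and to $V$. The islands $\pm3r$ of Ref. [11] have $|\sigma|=3/2$.

For $\beta=0$ or $1/2$, every gap has $\sigma=0$. Complex conjugation reverses $\sigma$ and all three fluxes, while $z\to-z$ reverses only $\gamma$ and $\delta$. The combination leaves $H$ invariant and reverses $\sigma$.

From now on $\beta=p/q$ in lowest terms, $q\ge3$, and $\lambda=0$.

### Statement of the results

Let $K(s,k,\kappa)$ be the Harper matrix on a ring of $q$ sites $a$. It has hoppings $-se^{\pm i\kappa}$ and potential $-2\cos(k-2\pi\beta a)$. Chambers' relation [17] reads

$$
\det(K-E)=N(s^2;E,k)-2s^q\cos q\kappa,\qquad
N(u;E,k)=N(u;E,0)+2-2\cos qk, \tag{3}
$$

where $N$ is a polynomial in $u$ and $E$. Put

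$$
u(\varphi)=1+\epsilon^2+2\epsilon\cos\varphi,\qquad s(\varphi)=\sqrt{u(\varphi)},\qquad s_0=1+\epsilon .
$$

Let $E_*$ be the lowest eigenvalue of $K(s_0,0,0)$, and write $N(u)=N(u;E_*,0)$. We will see that the zeros of $N(u)$ are real and larger than $s_0^2$. Write the smallest one as $u_1=u(iY_1)$ with $Y_1>0$, and define

$$
\Gamma=Y_1+\ln2,\qquad S=\frac1\pi\int_0^\pi\operatorname{arccosh}\frac{s_0}{s(\alpha)}\,d\alpha . \tag{4}
$$

**Theorem.** *Suppose that*

$$
\Gamma<qS/2. \tag{5}
$$

*Fix $\mu$ with $\Gamma/q<\mu<S-\Gamma/q$, and $\zeta$ with $0<\zeta<\mu-\Gamma/q$. For every sufficiently large multiple $M$ of $q$, the Hamiltonian with*

$$
\delta=1/M,\qquad \gamma=\beta+1/L,\qquad L=\lceil e^{\mu M}\rceil
$$

*has a gap with $\sigma\le-e^{\zeta M}$ and a gap with $\sigma\ge e^{\zeta M}$.*

*Condition (5) holds in each of the following cases:*

*(a) $\beta=1/4$ and $1/2\le\epsilon\le2$;*

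*(b) $\epsilon=1$ and any $\beta=p/q$ with $q\ge3$;*

*(c) any fixed $\epsilon>0$ and all but finitely many rational $\beta\in[0,1)$.*

In particular, the TC at flux $1/4$ is unbounded in every neighborhood of the field $\gamma'=1/2$, $\delta=0$ of Ref. [11].

In the proof, $c$ and $C$ denote positive constants independent of $M$. We fix $\eta>0$ so small that $\zeta<\mu-\Gamma/q-\eta$ and $\mu+\Gamma/q+2\eta<S$, and set

$$
b=e^{-(\Gamma/q+\eta)M}. \tag{6}
$$

The product $bL$ then grows exponentially with $M$.

### Bloch matrices

With $W=U^\dagger Z$ we have $H=-[V+U(1+\epsilon W)+\text{H.c.}]$ and

$$
UV=e^{2\pi i\beta}VU,\qquad WU=e^{2\pi i/M}UW,\qquad WV=e^{2\pi i/L}VW .
$$

These relations are represented on states $|a,l\rangle$, with $a\in\mathbb Z_M$ and $l\in\mathbb Z_L$, by

$$
\begin{aligned}
U|a,l\rangle&=e^{i\kappa}|a+1,l\rangle,\\
V|a,l\rangle&=e^{i\chi-2\pi i\beta a}|a,l+1\rangle,\\
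W|a,l\rangle&=e^{i(\varphi_l+2\pi a/M)}|a,l\rangle,\qquad \varphi_l=\theta+2\pi l/L .
\end{aligned}
$$

The spectrum of $H$ is the union of the spectra of the resulting $ML\times ML$ matrices over $(\kappa,\theta,\chi)$. The trace $\mathcal T$ is the normalized matrix trace averaged over these three angles. Since $Z$ is held fixed in Eq. (2),

$$
\partial_x=\partial_\kappa-\partial_\theta,\qquad \partial_y=\partial_\chi .
$$

Replace $\varphi_l$ by a number $\varphi$, and the shift in $l$ together with its phase $e^{i\chi}$ by $e^{ik}$. This gives the *symbol* $J(\varphi,k,\kappa)$ of $H$. It describes a ring of $M$ sites with potential $-2\cos(k-2\pi\beta a)$ and hoppings $-w_a$, where

$$
w_a=e^{i\kappa}\big(1+\epsilon e^{i(\varphi+2\pi a/M)}\big).
$$

The following picture may help as a guide. The slowly varying $|w_a|$ confines low-energy particles to a well on the ring. The well is pinned to the lattice, so its energy depends on $\varphi$. The detuning $1/L$ turns this dependence into a long chain of traps along $l$, and the TC counts the particles in a trap.

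## III. Effects of a weak third flux

Let $E_0$ be the minimum of the lowest eigenvalue of $J$ over $\varphi,k,\kappa$. This section proves that the pinning energy is at least $b$.

**Lemma 1.** *For large $M$ there is an angle $\vartheta$ such that $J\ge E_0+b$ whenever $\cos(M\varphi-\vartheta)\le0$ or $\cos qk\le0$.*

### The uniform ring

We use the following Perron-Frobenius comparison. A ring with the potential of $J$ and with hopping moduli at most $s$ has no eigenvalue below the lowest one of $K(s,k,0)$. That eigenvalue decreases strictly with $s$. By Eq. (3), it is minimal in $k$ exactly on $2\pi\mathbb Z/q$.

It follows that $E_0\ge E_*$. Moreover $E_0\to E_*$ as $M\to\infty$. To see this, take $\varphi=k=0$ and cut off the periodic ground state of $K(s_0,0,0)$ smoothly to $|a|\le\sqrt M$. On that segment $|w_a|=s_0-O(1/M)$, and the phases of $w_a$ can be gauged away.

Next write $K(s,0,\kappa)-E_*=D_0-sD_1(\kappa)$. The diagonal matrix $D_0$ is positive because $E_*<-2$, and $D_1$ is Hermitian with a positive eigenvalue. The determinant therefore vanishes only for real $s$. The number of eigenvalues below $E_*$ is nondecreasing in $s>0$, and for large $s$ it is at least one for every $\kappa$.

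For $q\ge3$ the lowest gap of the Harper operator is open at every $s>0$ [4]. So, just after the lowest band has passed $E_*$, there is an $s_2>s_0$ with the following property: for every $\kappa$, exactly one eigenvalue lies below $E_*$ and none equals $E_*$. Taking $\kappa=\pi/2q$ shows that the zeros of $N$ are real and exceed $s_0^2$. Exactly one of them, the simple zero $u_1$, lies below $s_2^2$, and $N(s_2^2)<0$. Define $Y>Y_1$ by $u(iY)=s_2^2$.

Let $A(\varphi)$ be the product, over one period $a=1,\dots,q$, of the transfer matrices

$$
\begin{pmatrix}-E-2\cos(k-2\pi\beta a)&-u(\varphi)\\1&0\end{pmatrix}. \tag{7}
$$

Its trace is $N(u;E,k)$ and its determinant is $u^q$. Its eigenvalues have equal moduli only if the determinant in Eq. (3) vanishes for some real $\kappa$. At $(E,k)=(E_*,0)$ this requires $u$ to be real, with $u\ge s_0^2$ and $u\ne s_2^2$.

On the line $\operatorname{Im}\varphi=Y$, the function $u(\varphi)$ runs clockwise around an ellipse. The ellipse meets the real axis at $s_2^2$ and at one point below $s_0^2$. Hence $A$ has an eigenvalue $\Lambda(\varphi)$ of strictly larger modulus on the whole line.

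The ratio $N/\Lambda$ has positive real part and modulus less than $2$. The ellipse encloses only the zero $u_1$ of $N$, so $\Lambda$ has winding number $-1$. We can thus write

$$
\Lambda(\varphi)=-e^{-i\varphi+f(\varphi)},
$$

with $f$ periodic and analytic near the line. Let $F$ be the mean of $f$ on the line. This construction persists for $(E,k)$ in a complex neighborhood of $(E_*,0)$. For real $E$ and $k$ we can take $F$ real, because $\Lambda(-\bar\varphi)=\overline{\Lambda(\varphi)}$ and $\Lambda(iY)<0$.

Let $F_0$ be the mean of $\ln N(u(\varphi))$ over real $\varphi$. By Jensen's formula, the mean of $\ln|N|$ on $\operatorname{Im}\varphi=Y$ is $F_0+Y-Y_1$. Since $|\Lambda|\ge|N|/2$, we obtain at $(E_*,0)$

$$
F\ge F_0-\Gamma . \tag{8}
$$

We also need

$$
F_0\ge q\ln\max(1,\epsilon)+qS. \tag{9}
$$

If $s\cosh g<s_0$, the Hermitian part of $K(s,0,ig)-E_*$ is positive. The determinant then cannot vanish, and by continuity from $g=0$ it is positive. Thus $N(s^2)\ge s^qe^{qg}$ up to $g=\operatorname{arccosh}(s_0/s)$. Averaging the logarithm gives Eq. (9), because the mean of $\ln s(\varphi)$ is $\ln\max(1,\epsilon)$.

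### The modulated ring

We now prove Lemma 1. Fix a small $\rho>0$. If $k$ is at distance at least $\rho$ from $2\pi\mathbb Z/q$, the comparison above gives $J\ge E_*+c>E_0+b$ for large $M$. This covers $\cos qk\le0$. Translating $a$ shifts $k$ by any multiple of $2\pi/q$ without changing $M\varphi$ modulo $2\pi$. It therefore remains to treat $|k|<\rho$.

Put $n=M/q$ and $\varphi^{(j)}=\varphi+2\pi j/n$. The determinant of the ring is

$$
\det(J-E)=D(\varphi)-2\operatorname{Re}\prod_aw_a,\qquad D=\operatorname{tr}(A_n\cdots A_1). \tag{10}
$$

Here $A_j=A(\varphi^{(j)})+O(1/n)$ is a product of $q$ matrices (7), with the local values $|w_a|^2$ continued analytically in $\varphi$. The function $D$ is a real trigonometric polynomial of period $2\pi/n$. Also $|\prod_a w_a|\le2\max(1,\epsilon)^M$.

Suppose that $A$ has a dominant eigenvalue $\Lambda$ along the horizontal line through $\varphi$. Then, for large $n$ and locally uniformly in all parameters,

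$$
\Psi=\frac{D}{\prod_j\Lambda(\varphi^{(j)})}\quad\text{satisfies}\quad c\le|\Psi|\le C. \tag{11}
$$

Indeed, in a smooth periodic eigenbasis of $A$, the matrices $A_j/\Lambda(\varphi^{(j)})$ become $\operatorname{diag}(1,r_j)+O(1/n)$, with $|r_j|\le1-c$. They map the cone $|x_2|\le|x_1|$ into itself and multiply the first component of its vectors by $1+O(1/n)$. Their product thus has an eigenvector in the cone, with an eigenvalue bounded above and below. The other eigenvalue is exponentially small, because the determinant is.

Take $E=E_0$. The function $\Psi$ is analytic and bounded for $\varphi$ near the line $\operatorname{Im}\varphi=Y$ and for complex $k$ near $0$. It has period $2\pi/n$ in $\varphi$. By Cauchy's estimates, on the line it equals $\Psi_0+O(|k|+1/n)$, where $\Psi_0$ depends only on $M$. The sum $\sum_jf(\varphi^{(j)})$ is $nF$ up to an exponentially small error. Consequently

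$$
D(\varphi)=-\Psi_0\,e^{nF-in\varphi}\,[1+O(\rho)+o(1)],\qquad \operatorname{Im}\varphi=Y .
$$

This fixes the Fourier coefficient of $e^{-in\varphi}$. It also bounds that of $e^{-ijn\varphi}$, for $j\ge2$, by $Ce^{nF-(j-1)nY}$. The coefficients with positive index are the complex conjugates. On the real axis we therefore have

$$
D(\varphi)=d_0-2|\Psi_0|e^{nF}\big[\cos(n\varphi-\Phi)+O(\rho)+o(1)\big],\qquad \Phi=\arg\Psi_0, \tag{12}
$$

with $d_0$ independent of $\varphi$.

Since $J\ge E_0$, averaging Eq. (10) over $\kappa$ gives $D\ge0$. Evaluating Eq. (12) at $n\varphi=\Phi$ gives $d_0\ge2|\Psi_0|e^{nF}[1-O(\rho)-o(1)]$.

Set $\vartheta=q\Phi$. If $\cos(M\varphi-\vartheta)\le0$, then $n\varphi-\Phi$ is at distance at least $\pi/2q$ from $2\pi\mathbb Z$. For small $\rho$ this gives $D\ge ce^{nF}$. By Eqs. (5), (8) and (9), the last term of Eq. (10) is negligible in comparison. Using the continuity of $F$ in $(E,k)$, we find for these $\varphi$

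$$
\det(J-E_0)\ge c\,e^{n(F_0-\Gamma-\eta)} .
$$

Finally take $E=E_*-c_1$, with $c_1>0$ small and fixed. Now $A$ has a dominant eigenvalue on the real axis, and $0<\Lambda\le N$. For small $c_1$ and $\rho$, Eqs. (9)–(11) give $\det(J-E_*+c_1)\le Ce^{n(F_0+\eta)}$. If $e_1\le e_2\le\cdots$ are the eigenvalues of $J$, then

$$
e_1-E_0=\frac{\det(J-E_0)}{\prod_{j\ge2}(e_j-E_0)}
\ge\frac{c_1\det(J-E_0)}{\det(J-E_*+c_1)}
\ge c\,e^{-n(\Gamma+2\eta)}\ge b
$$

for large $M$. This proves Lemma 1.

## IV. Opening of the gaps

We pass from the symbol to the full matrix by a form of the sharp Gårding inequality.

**Lemma 2.** *Let $\mathcal H$ consist of Hermitian diagonal blocks $\mathcal A(\varphi_l)$ and a bounded nearest-neighbor hopping in $l$ that is independent of $l$. Suppose that $\mathcal A$ is periodic with $\|\mathcal A''\|\le C$, and that the symbol of $\mathcal H$ is everywhere at least $e$. Then $\mathcal H\ge e-C/L$.*

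To prove this, choose a real even window $v$ of width $\sqrt L$, with $\sum_l v(l)^2=1$ and $\sum_l v(l)v(l+1)=1-O(1/L)$. The operator with $\mathcal A$ frozen at $\varphi_{l_0}$ is at least $e$. Multiply it on both sides by $v(l-l_0)$ and sum over $l_0$. The result is at least $e$, and it reproduces the hopping up to $O(1/L)$. It also reproduces the diagonal blocks up to $O(1/L)$, since the linear Taylor term cancels. This proves the lemma.

After a Fourier transform in $l$, the variable $k$ is diagonal and $e^{i\varphi}$ is a shift. The lemma then applies to $H$ with the roles of $\varphi$ and $k$ exchanged.

### Three barriers

Call a normalized eigenvector $\psi$ *low* if its energy satisfies $E\le E_0+b/2$. For a real diagonal weight $g$, Agmon's identity is

$$
\langle e^g\psi,(H_g-E)e^g\psi\rangle=0. \tag{13}
$$

Here $H_g$ is obtained from $H$ by multiplying each hopping by the hyperbolic cosine of the increment of $g$ along the bond.

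*Barrier in $\varphi$.* Let $B$ be a fixed smooth periodic function with $0\le B\le1$. Let it vanish where the cosine is nonnegative, and equal $1$ on $I=[2\pi/3,4\pi/3]$. Since $bM^2\to0$, Lemmas 1 and 2 give

$$
H\ge E_0+bB(M\varphi_l-\vartheta)-C/L .
$$

Let $g(l)$ be $b$ times the distance from $l$ to the set where $M\varphi_l-\vartheta\notin I$ modulo $2\pi$. Then $\|H_g-H\|=O(b^2)$, so $H_g-E\ge b(B-3/4)$ for large $M$. As $g=0$ wherever $B<1$, Eq. (13) gives $\|e^g\psi\|\le2$.

Let $\Pi_1$ project on the sites with $M\varphi_l-\vartheta\in[5\pi/6,7\pi/6]$. On these sites $g\ge cbL/M$. Every low eigenvector therefore satisfies

$$
\|\Pi_1\psi\|\le\omega,\qquad \omega=2e^{-cbL/M}. \tag{14}
$$

The number $\omega$ is smaller than any exponential in $M$.

*Barrier in $k$.* The same argument in the Fourier basis, with $B(qk)$, gives $\|\Pi_2\psi\|\le\omega$. Here $\Pi_2$ projects on $qk\in[5\pi/6,7\pi/6]$.

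*Barrier around the ring.* Let $\alpha\in(-\pi,\pi]$ be the argument of the eigenvalue of $W$. By Eq. (4), we can choose a smooth, even, periodic function $G$ that vanishes on some interval $|\alpha|\le\alpha_0$ and satisfies

$$
0\le G'(\alpha)<\operatorname{arccosh}\frac{s_0}{s(\alpha)}\quad(0<\alpha\le\pi),\qquad G(\pi)\ge\pi(S-\eta).
$$

Take $g=MG(\alpha)/2\pi$. In $H_g$ the hopping in $l$ changes by only $O(M^2/L^2)$. The hopping in $a$ has modulus $s(\alpha)\cosh G'(\alpha)+O(1/M)$. For $|\alpha|\ge\alpha_0/2$ this is at most $s_0-c_2$, with a small fixed $c_2>0$.

Let $Q(\alpha)$ be a smooth cutoff with $0\le Q\le1$, equal to $1$ for $|\alpha|\le2\alpha_0/3$ and supported in $|\alpha|\le\alpha_0$. Lowering the remaining hoppings to modulus at most $s_0-c_2$ changes the quadratic form by at most $2c_2Q$. The Perron-Frobenius comparison and Lemma 2 then give $H_g+2c_2Q\ge E_*+c$. Since $E_0+b/2\to E_*$, and $g=0$ on the support of $Q$, Eq. (13) yields $\|e^g\psi\|\le C$.

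Let $\Pi_3$ project on $|\alpha|\ge\pi-2\pi/M$. We conclude that

$$
\|\Pi_3\psi\|^2\le Ce^{-(S-\eta)M}. \tag{15}
$$

### Band widths

Let $h$ be a fixed smooth periodic function with $h'=1$ outside $[11\pi/12,13\pi/12]$, and define

$$
X=\frac{L}{2\pi M}\,h(M\varphi_l-\vartheta).
$$

This operator increases by one under $l\to l+1$, except inside the barrier. Hence

$$
\partial_\chi H=i[X,H]+R_1,\qquad R_1=\Pi_1R_1\Pi_1,\qquad \|R_1\|\le C. \tag{16}
$$

Commutators with $H$ have zero expectation in eigenvectors, so $\langle\psi,\partial_\chi H\psi\rangle=O(\omega^2)$ for low $\psi$. The analogous operator in the Fourier basis gives $\langle\psi,\partial_\theta H\psi\rangle=O(\omega^2)$.

The angle $\alpha$ increases by $2\pi/M$ along $U$ and by $2\pi/L$ along $V$, except across its cut. Thus

$$
\frac{2\pi}M\partial_\kappa H+\frac{2\pi}L\partial_\chi H=i[\alpha,H]+R_3,\qquad R_3=\Pi_3R_3\Pi_3,\qquad\|R_3\|\le C .
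$$

By Eq. (15), $|\langle\psi,\partial_\kappa H\psi\rangle|\le CMe^{-(S-\eta)M}$.

Along each coordinate line of the Bloch torus, the ordered eigenvalues $E_j$ are continuous and piecewise analytic. Their derivatives are the expectations just estimated. So $\min(E_j,E_0+b/2)$ varies over the torus by at most

$$
\tau=CMe^{-(S-\eta)M}.
$$

The spectrum below $E_0+b/2$ is therefore covered by $ML$ intervals of length $\tau$. By the choice of $\mu$ and $\eta$,

$$
ML\tau/b\le CM^2e^{-(S-\mu-\Gamma/q-2\eta)M}\longrightarrow0 .
$$

Most of the window $[E_0+b/4,\,E_0+b/2]$ is thus free of spectrum. The free part has at most $ML+1$ components, so the window contains a gap of width

$$
\Delta\ge cb/(ML). \tag{17}
$$

## V. Transverse conductivity

Let $P$ be the projection below this gap, and let $\mathcal N$ be its rank in the Bloch matrices.

We first bound $\mathcal N$ from below. Let $(\varphi_0,k_0,\kappa_0)$ be a point where $J$ attains $E_0$, with unit eigenvector $\xi\in\mathbb C^M$. At $\kappa=\kappa_0$, restrict the quadratic form of $H$ to vectors $\xi\otimes\phi$ with $\phi\in\mathbb C^L$. This gives a scalar chain with symbol $\langle\xi,J\xi\rangle$. The symbol is the sum of a sinusoid in $\varphi$ and a sinusoid in $k$, both of bounded amplitude. Its minimum is $E_0$, attained at $(\varphi_0,k_0)$.

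Keep only the $\ell=\lfloor c\sqrt b\,L\rfloor$ sites nearest to $\varphi_0$, and take the lowest $\lfloor c\sqrt b\,\ell\rfloor$ standing waves of the hopping term on them. For small $c$, the energy on their span is below $E_0+b/4$. The min-max principle gives

$$
\mathcal N\ge cbL. \tag{18}
$$

Now we evaluate Eq. (2). The derivation $d=\partial_y-i[X,\cdot\,]$ satisfies $dH=R_1$ by Eq. (16). The operator $dP$ is off-diagonal with respect to $P$ and solves $[H,dP]=[P,R_1]$. All occupied eigenvectors are low, so Eq. (14) gives

$$
\|dP\|\le C\|R_1P\|/\Delta\le C\sqrt{ML}\,\omega/\Delta .
$$

Similarly $\|\partial_xP\|\le C/\Delta$. By Eq. (17), the factors multiplying $\omega$ grow only exponentially in $M$. We may therefore replace $\partial_yP$ by $i[X,P]$ in Eq. (2), with an error $o(1)$.

Since $\partial_xP$ is off-diagonal, cyclicity of the trace gives

$$
\operatorname{tr}P\big[\partial_xP,[X,P]\big]=\operatorname{tr}X\,\partial_xP .
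$$

We integrate by parts on the Bloch torus and use $\partial_xX=-(L/2\pi)\,h'(M\varphi_l-\vartheta)$. This yields

$$
\sigma=2\pi\,\mathcal T(P\,\partial_xX)+o(1)=-L\,\mathcal T(Ph')+o(1).
$$

The function $h'$ equals $1$ outside the range of $\Pi_1$, and $\mathcal T(P)=\mathcal N/ML$. A last use of Eq. (14) gives

$$
\sigma=-\mathcal N/M+o(1). \tag{19}
$$

Together with Eq. (18), this shows that $\sigma\le-cbL/M+o(1)\le-e^{\zeta M}$ for large $M$.

Conjugation by $(-1)^{x+y+z}$ maps $H$ to $-H$. There is thus a second gap at the opposite energy, with the opposite TC. This proves the first part of the theorem.

## VI. Interplane tunneling

It remains to verify Eq. (5). With $m=2\sqrt\epsilon/(1+\epsilon)$, Eq. (4) becomes

$$
S=\frac2\pi\int_0^{\pi/2}\operatorname{artanh}(m\sin x)\,dx\ge\frac2\pi\Big(m+\frac{2m^3}9+\frac{8m^5}{75}\Big). \tag{20}
$$

At $\epsilon=1$ the integral gives $S=4G_{\rm C}/\pi=1.16624\ldots$, where $G_{\rm C}$ is Catalan's constant.

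*Flux $1/4$.* For $q=4$,

$$
N(u;E,0)=E^4-4(1+u)E^2+2u^2 .
$$

The condition $N(s_0^2)=2s_0^4$ gives $E_*^2=4(1+s_0^2)$. For $\epsilon\le2$ we then have

$$
u_1=\frac{2s_0^2}{1+\sqrt{1-2s_0^2/E_*^2}}\le\frac{2s_0^2}{1+\sqrt{0.55}}<1.149\,s_0^2 .
$$

For $1/2\le\epsilon\le2$ we have $s_0^2/2\epsilon\le9/4$, so

$$
\cosh Y_1=1+\frac{u_1-s_0^2}{2\epsilon}<1.336 .
$$

Hence $Y_1<0.8$ and $\Gamma<1.50$. In the same range $m\ge2\sqrt2/3$, and Eq. (20) gives $2S>1.53$. This proves (a), and also (b) for $q=4$.

*Flux $1/3$ or $2/3$, with $\epsilon=1$.* Here

$$
N(u;E,0)=-E^3+3(1+u)E-2 .
$$

The condition $N(4)=16$ gives $|E_*|=(3+\sqrt{33})/2$, and $N(u)=16-3|E_*|(u-4)$. Thus

$$
\cosh Y_1=1+\frac{8}{3|E_*|}=1.60990\ldots,\qquad \Gamma=1.7480\ldots<1.7493\ldots=\frac{3S}2 .
$$

*Larger $q$.* The constant vector has energy $-2s\cos(\pi/2q)$ in $K(s,0,\pi/2q)$, and $E_*\ge-2s_0-2$. The lowest eigenvalue of this matrix first reaches $E_*$ at $s^2=u_1$. Therefore

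$$
\sqrt{u_1}\le\frac{s_0+1}{\cos(\pi/2q)} . \tag{21}
$$

For $\epsilon=1$ we have $u(iY_1)=4\cosh^2(Y_1/2)$. If $q\ge5$, Eq. (21) gives $Y_1<2.06$, so $\Gamma<2.76<2.91<qS/2$. This completes (b).

For any fixed $\epsilon$, Eq. (21) bounds $\Gamma$ independently of $p$ and $q$, while $S>0$ depends only on $\epsilon$. This proves (c) and completes the proof of the theorem.

Each gap survives, with the same TC, when a sufficiently weak staggered potential is added or $\epsilon$ is changed slightly. The new phases are therefore open islands in the space of Fermi energy, $\lambda$ and $\epsilon$.

## VII. Experiments

Compared with the proposal of Ref. [11], one needs a layer-dependent Peierls phase on the $x$ bonds. A Raman scheme with independently adjustable fluxes on a cubic lattice is described in Ref. [9].

The theorem is asymptotic, however. The guaranteed gap (17) is exponentially small in $1/\delta$, and the period of the gauge field along the stack is exponentially large. We have not estimated the smallest admissible $M$, and we do not claim that these particular gaps can be resolved in present experiments.

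## VIII. Summary and discussion

The flux through the layers places no bound on the TC per layer of a coupled stack. At flux $1/4$, where Ref. [11] reached $3/2$, there are gaps whose TC grows exponentially in $1/\delta$. They exist for all $1/2\le\epsilon\le2$, including couplings beyond the reported disappearance of the $\pm2r$ phases. For the isotropic cubic lattice, the TC per layer is bounded over all in-plane fields exactly when $q\le2$, and then it is zero.

Three questions remain open. Our proof needs $\delta\ne0$, so it does not decide whether the TC is bounded at $\delta=0$ exactly. It gives infinitely many values of the TC, but does not show that every integer occurs. Finally, condition (5) is only sufficient, and at flux $1/4$ it does not cover very weak or very strong interplane tunneling.
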